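# A short proof of the characterization of 1-perfectly orientable $K_4$-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Hartinger, Kos and Milanič characterized the 1-perfectly orientable $K_4$-minor-free graphs by forbidden induced minors, by their blocks, and by a vertex-by-vertex construction. We give a short proof of their theorem from the definitions. It rests on one observation: in the relevant graphs, each component outside a hole attaches to the hole along a clique. Consequently, a graph with two holes contracts to a forbidden graph, and a graph with one hole grows from that hole by simplicial vertices.

## 1. The theorem and its background

Graphs are finite, simple and nonempty. An orientation is *1-perfect* if the out-neighbourhood of every vertex is a clique. A graph is *1-perfectly orientable* if it has such an orientation. An *induced minor* is obtained by deleting vertices and contracting edges. A *hole* is an induced cycle of length at least four. A vertex is *simplicial* if its neighbourhood is a clique.

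Let $F_1$ be the union of two 4-cycles sharing exactly one edge and its ends. Let $F_2$ be the union of two 4-cycles sharing exactly one vertex. Consider two operations:

- $(A_1)$: add a new vertex adjacent to exactly one old vertex;
- $(A_2)$: add a new vertex adjacent to exactly the two ends of an old edge.

A *2-tree* is a graph built from $K_2$ by operations $(A_2)$. A *hollowed 2-tree* is a graph built from a cycle of length at least four by operations $(A_2)$.

**Theorem 1** (Brešar, Hartinger, Kos and Milanič [2]). *For a connected $K_4$-minor-free graph $G$, the following are equivalent.*

1. *$G$ is 1-perfectly orientable.*
2. *None of $K_{2,3}$, $F_1$, $F_2$ is an induced minor of $G$.*
3. *Every block of $G$ is a 2-tree, except possibly one, which is $K_1$ or a hollowed 2-tree.*
4. *$G$ can be built from $K_1$ or a cycle by operations $(A_1)$ and $(A_2)$.*
5. *$G$ has at most one hole.*

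### Previous work

Skrien [9] posed the problem of characterizing 1-perfectly orientable graphs. Bang-Jensen, Huang and Prisner [1] treated the triangle-free case and showed that every graph with exactly one hole is 1-perfectly orientable. Hartinger and Milanič [8] showed that the class is closed under induced minors and proved (1)⇒(2).

The equivalence of (1)–(4) is the main theorem of [2] (Theorem 5.4 in the arXiv version). Condition (5) is implicit there, and (2)⇒(5) is their Lemma 4.5.

The proof in [2] is the only one I know of. It reduces the problem to rooted biconnected graphs by orienting the block tree. It then describes the blocks using the structure theorems for graphs of separability at most 2 (Cicalese and Milanič [3]) and for cyclically orientable graphs (Gurvich [7], Speyer [10]). It also uses Dirac's theorem on chordal graphs [5], a disjoint-paths argument to find $F_1$, and a separate case analysis to find $F_2$.

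### What is new

The contribution is the proof in Section 2, which invokes no outside theorem. It needs no reduction to biconnected graphs, no rooted orientations and no decomposition theorem. In [2], condition (5) is deduced from the structure of the blocks. We prove (5) first, by a single contraction argument that produces both $F_1$ and $F_2$, and then read off the structure.

Section 3 deduces the outerplanar theorem of [2] and shows that the argument works in a larger class of graphs.

Some ingredients are borrowed.

- The convexity used below is monophonic convexity. Growing a convex set by simplicial vertices is a standard idea for chordal graphs [5, 6].
- Lemma 2 is in the spirit of the clique-cutset theorems of [3, 4].
- In (1)⇒(2), the orientation of the contracted graph is the one from [8], with a shorter verification.

## 2. Proof of Theorem 1

For a subgraph $A$ of $G$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$. Call an induced subgraph $H$ *convex* if $N(A)$ is a clique for every component $A$ of $G-V(H)$. In that case, any two vertices of $H$ joined by a path with interior outside $H$ are adjacent.

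A *theta* is a graph formed by three internally disjoint paths with the same two ends, each of length at least two. A theta has three holes and contracts to $K_{2,3}$.

**Lemma 2.** *If $G$ is $K_4$-minor-free and satisfies (2) or (5), then every hole of $G$ is convex.*

*Proof.* Let $C$ be a hole and $A$ a component of $G-V(C)$. Then $|N(A)|\le 2$, since otherwise we obtain a $K_4$ minor by contracting $A$ to a vertex and $C$ to a triangle on three vertices of $N(A)$. Suppose that $N(A)$ consists of two nonadjacent vertices $x,y$. Then $C$ and a shortest $x$–$y$ path with interior in $A$ form an induced theta. This violates both (2) and (5). ∎

We prove (1)⇒(2)⇒(5)⇒(4)⇒(1) and (4)⇒(3)⇒(5).

### (1)⇒(2)

In a 1-perfect orientation of a triangle-free graph, every out-degree is at most one. The graphs $K_{2,3}$, $F_1$, $F_2$ are triangle-free and have more edges than vertices, so none is 1-perfectly orientable. Deleting a vertex clearly preserves (1). It remains to show that contracting an edge does too.

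In a 1-perfect orientation, contract an arc $u\to v$ to a vertex $w$. For each neighbour $x$ of $w$, put $w\to x$ if $v\to x$, and put $x\to w$ otherwise. Keep all other directions. The out-neighbourhood of $w$ is that of $v$, so it is a clique.

If $x\to w$, then originally $x\to u$ or $x\to v$, since otherwise $x$ and $v$ would be nonadjacent out-neighbours of $u$. So the new out-neighbourhood of each $x\ne w$ lies in the image of its old one under the contraction, and is therefore a clique.

### (2)⇒(5)

Let $G$ be a counterexample with the fewest vertices, and let $C$ and $D$ be distinct holes of $G$. Both are convex by Lemma 2.

*(a) If $C$ and $D$ meet, their intersection is a single vertex or a single edge.*

Since the holes are distinct, $D$ has a vertex outside $C$. Follow $D$ from this vertex in both directions until first reaching $C$, at $x$ and $y$. If $x=y$, this is the only common vertex. Otherwise $x$ and $y$ are adjacent, by the convexity of $C$. Since $D$ has no chord, it then consists of the path just traversed and the edge $xy$.

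*(b) Every edge of $G$ belongs to $C$ or $D$.*

Suppose that an edge $e$ belongs to neither, and contract it. Since $C$ has no chord, $e$ has at most one end on $C$, so $C$ keeps its length. It also acquires no chord: if $e=ux$ with $x$ on $C$, then by convexity every other neighbour of $u$ on $C$ is already adjacent to $x$. Thus $C$ remains a hole, and by symmetry so does $D$.

The two holes remain distinct, because by (a) at least two vertices of $D$ lie outside $C$, and at most one of them is an end of $e$. The graph $G/e$ is connected, is $K_4$-minor-free and satisfies (2). It is therefore a smaller counterexample, which proves (b).

Since $G$ is connected, (a) and (b) show that $G$ consists of two holes sharing exactly an edge or a vertex. Contracting each to length four gives $F_1$ or $F_2$, contrary to (2).

### (5)⇒(4)

Let $H$ be the hole of $G$ if there is one, and a single vertex otherwise. Then $H$ is convex (by Lemma 2, or trivially) and contains every hole of $G$. While $H\ne G$, we enlarge $H$ by one operation $(A_1)$ or $(A_2)$, keeping it induced and convex.

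Let $A$ be a component of $G-V(H)$ and let $K=N(A)$. The clique $K$ is nonempty because $G$ is connected. Also $|K|\le2$, since otherwise contracting $A$ creates a $K_4$.

Some vertex $v$ of $A$ is adjacent to all of $K$. This is clear if $|K|=1$. If $K=\{x,y\}$, take a shortest $x$–$y$ path whose interior is nonempty and lies in $A$. With the edge $xy$ it forms an induced cycle. This cycle is not contained in $H$, so it is a triangle, and we take $v$ to be its third vertex.

The neighbourhood of $v$ in $H$ is exactly $K$, so adding $v$ to $H$ is an operation $(A_1)$ or $(A_2)$. The enlarged subgraph is convex: each component of $A-v$ has its neighbourhood inside the clique $K\cup\{v\}$, and the other components and their neighbourhoods are unchanged.

### (4)⇒(1)

Orient the initial cycle, if there is one, cyclically. Whenever a vertex is added, direct its edges away from it. Its out-neighbourhood is a clique, and no earlier out-neighbourhood changes.

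### (4)⇒(3)

The initial graph is $K_1$, a triangle (a 2-tree), or a longer cycle (a hollowed 2-tree). Operation $(A_1)$ turns $K_1$ into $K_2$ or adds a new block $K_2$. Operation $(A_2)$ acts on the block containing the chosen edge and leaves the other blocks unchanged. So both operations preserve (3).

### (3)⇒(5)

A simplicial vertex lies on no hole. Hence a 2-tree has no hole and a hollowed 2-tree has exactly one. Every hole lies in a block, so $G$ has at most one hole.

This completes the proof of Theorem 1. ∎

## 3. Two supplements

### Outerplanar graphs

Let $(A_2')$ be the operation $(A_2)$ restricted to edges that lie on at most one induced cycle.

**Corollary 3** ([2, Theorem 6.1]). *For a connected outerplanar graph $G$, Theorem 1 holds with $(A_2')$ in place of $(A_2)$ in condition (4).*

*Proof.* Outerplanar graphs are $K_4$-minor-free, so it suffices to show that every step $(A_2)$ in a construction of $G$ is a step $(A_2')$. In an outerplanar drawing of $G$, an induced cycle has no vertex or chord inside it, so it bounds an inner face. Hence each edge lies on at most two induced cycles of $G$.

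If a step attaches $v$ to the edge $xy$, one of these cycles is the new triangle $vxy$. Every intermediate graph is an induced subgraph of $G$, so $xy$ lay on at most one induced cycle before the step. ∎

### A larger class

Let $W_4$ be a 4-cycle together with a vertex adjacent to all four of its vertices. Let $W_4^-$ be $W_4$ with one spoke deleted. Both graphs have a $K_4$ minor and a hole. The next statement therefore covers all connected graphs that are $K_4$-minor-free or chordal.

**Theorem 4.** *Let $G$ be a connected graph with neither $W_4$ nor $W_4^-$ as an induced minor. Then each of (1), (2) and (5) is equivalent to:*

*(4′) $G$ can be built from $K_1$ or a cycle by adding simplicial vertices.*

*Proof.* The hypothesis is preserved by contracting edges. In the proof of (1)⇒(2)⇒(5)⇒(4)⇒(1), the absence of a $K_4$ minor was used in only two places, which we modify.

The first is in Lemma 2. Suppose that $N(A)$ contains nonadjacent vertices $x,y$ and a third vertex. Delete all vertices outside $C\cup A$. Contract each of $A$ and the interiors of the two $x$–$y$ paths of $C$ to a single vertex. The result is $W_4$ or $W_4^-$, which is excluded. So if $N(A)$ is not a clique, it consists of two nonadjacent vertices, and we obtain an induced theta as before.

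The second is in (5)⇒(4), where the clique $K$ may now have any size. Choose $v$ in $A$ with the most neighbours in $K$, and suppose that some $z\in K$ is not adjacent to $v$. Let $P$ be a shortest $v$–$z$ path with interior in $A$. Each neighbour $x\in K$ of $v$ is adjacent to both ends of the induced path $P$. Since no hole meets $A$, the vertex $x$ is adjacent to all of $P$. Thus the vertex preceding $z$ on $P$ has more neighbours in $K$ than $v$ does, a contradiction. So $v$ is adjacent to all of $K$, and the rest of the proof is unchanged. ∎
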